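\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ce}{\mathcal C_{\mathrm e}}
\newcommand{\Co}{\mathcal C_{\mathrm o}}
\newcommand{\Se}{\mathcal S_{\mathrm e}}
\newcommand{\So}{\mathcal S_{\mathrm o}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hp}{\tfrac\pi2}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the ideal lemniscate and stable rosettes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
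\maketitle

\begin{abstract}
We prove that the free ideal flow of closed planar curves has a self-similarly expanding figure-eight solution, the ideal lemniscate conjectured by Andrews and Wheeler. We show that it is dynamically stable, as are all of its multiple covers. Twisting it produces infinitely many further stable expanders of each nonzero turning number, which we call rosettes. Thus, contrary to two conjectures of Andrews and Wheeler, circles and lemniscates are not the only stable solutions of the ideal flow, and they do not attract generic initial data. Existence comes from a contraction argument. Stability comes from a decomposition of the linearised operator into lobes, which treats all Floquet multipliers at once.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical context}
The ideal energy $J_0[\gamma]=\frac12\int_\gamma k_s^2\,ds$ measures how far a planar curve is from having constant curvature. It has long been used in geometric design \cite{MS92}. Its $L^2(ds)$-gradient flow is the \emph{(free) ideal flow}
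\[
\partial_t\eta=\E[k]\,N,\qquad \E[k]:=k_{ssss}+k^2k_{ss}-\tfrac12kk_s^2 .
\]
Andrews, McCoy, Wheeler and Wheeler \cite{AMWW20} proved that each smooth closed immersed curve generates a unique solution, defined for all time. If its length stays bounded, the solution converges to a multiply-covered circle. A curve of turning number zero cannot do this. Its length is therefore unbounded, and one would like to know what shape it takes.

For two fourth-order relatives of this flow there is a classical candidate. The lemniscate of Bernoulli shrinks self-similarly under curve diffusion \cite{EGMWW15} and expands self-similarly under the free elastic flow \cite{MW24}. It is not self-similar for the ideal flow. Andrews and Wheeler \cite{AW26} predicted that an \emph{ideal lemniscate} takes its place, and based two conjectures on it:
\begin{itemize}
\item the only dynamically stable solutions are the multiply-covered ideal lemniscates and circles \cite[Conjecture 1.4(c)]{AW26};
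\item generic solutions converge, modulo similarity, to one of these \cite[Conjecture 1.5]{AW26}.
\end{itemize}
The existence of the ideal lemniscate was left open there, and again in the work of Okabe and Wheeler \cite{OW26} that prompted this paper.

\subsection{Main results}
We construct the ideal lemniscate and decide both conjectures for the ideal flow.
\begin{itemize}
\item \emph{The ideal lemniscate.} There is an expander of turning number zero with one crossing and two convex lobes. See Theorem~\ref{thm:exist}.
\item \emph{Stability.} This curve and all its multiple covers are dynamically stable, with no symmetry imposed on the perturbation. See Theorem~\ref{thm:stable}.
\item \emph{Rosettes.} Every nonzero turning number carries infinitely many dynamically stable expanders. So the curves listed by Andrews and Wheeler are indeed stable, but their list is incomplete. See Theorem~\ref{thm:rosette} and Corollary~\ref{cor:conj}.
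\end{itemize}

There are two difficulties. The profile is not explicit. Moreover, its linearised operator is not self-adjoint, and on the $n$-fold cover it has nonzero eigenvalues that tend to $0$ as $n\to\infty$. We cut each perturbation at the inflection points and subtract a rotation from each lobe. After a correction by the kernel of the adjoint operator, stability for all $n$ reduces to two inequalities on one lobe, neither of which involves $n$.

The proofs contain decimal constants. Each comes from finitely many operations on short trigonometric polynomials, which are displayed, and no numerical integration is used.

\subsection{Related literature}
Stability of multiply-covered circles is proved in \cite{AMWW20,McW26} for the ideal flow and its higher-order versions, and in \cite{MW24,AW25} for the free elastic flow. Andrews and Wheeler \cite{AW26} construct self-similar solutions of three curvature flows by reflecting a fundamental arc, and make no stability claim for them. Our rosettes use their idea of dihedral closing. Their result on epicyclic expanders is not used; see Appendix~\ref{app}.

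Okabe and Wheeler \cite{OW26} find infinitely many symmetric critical points of $J_0+\lambda L$ with turning number zero, where $L$ is length; see also \cite{OY26}. We work in their symmetry class. They suggest that their least-energy lemniscate is a deformation of the ideal lemniscate. The quarter-arc turnings are close, about $0.761\pi$ in their computations and $0.771\pi$ here. We do not prove that the two curves are connected, nor that the ideal lemniscate is globally unique.

Several of our tools are standard. Contraction about an explicit approximate solution is the basic method of validated numerics \cite{BL15}. Cutting a periodic operator into cells is a form of Neumann bracketing \cite{RS78}. The trace argument in Theorem~\ref{thm:spec} goes back to Fan \cite{F50}. We pass from spectral to nonlinear stability by a theorem of Pr\"uss, Simonett and Zacher \cite{PSZ09}.

\subsection{The expander equation and its linearisation}
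Let $\gamma=(x,y)$ have unit speed. Primes denote arclength derivatives, $\perp$ is rotation by $\pi/2$, and the subscripts $x,y$ denote components. Write $T=(\cos\theta,\sin\theta)$, $N=T^\perp$ and $k=\theta'$. Set
\[
q:=\gamma\cdot T,\qquad h:=-\gamma\cdot N,\qquad a:=kk''-\tfrac12k'^2,\qquad F:=aT+k'''N .
\]
Then
\begin{equation}\label{eq:frame}
q'=1-kh,\qquad h'=kq,\qquad a'=kk''',\qquad \E=k''''+ak,\qquad F'=\E N .
\end{equation}
The last identity is from \cite{AMWW20}. We call $\gamma$ an \emph{expander} if
\begin{equation}\label{eq:exp}
\E[k]+\sigma h=0\qquad\text{for some constant }\sigma>0 .
\end{equation}
Equivalently, $(1+6\sigma t)^{1/6}\gamma$ is an ideal flow up to reparametrisation.

If $\eta$ is any ideal flow, then $(1+6\sigma t)^{-1/6}\eta$ moves with normal speed $\E+\sigma h$ in the time $\tau=\frac1{6\sigma}\log(1+6\sigma t)$. We call this the \emph{rescaled flow}. At an expander, $\LL f$ denotes the first variation of $\E+\sigma h$ in the direction $fN$. Thus $\LL=\partial_s^6+\text{lower order}$, and rotation invariance gives $\LL q=0$.

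\subsection{Theorem statements}
A closed expander $\gamma$ is \emph{dynamically stable} if the following holds for every smooth curve in some $C^6$-neighbourhood of $\gamma$. The rescaled flow starting from that curve converges, after reparametrisation, to a rotation of $\gamma$, exponentially in $\tau$ and in every $C^l$ norm. This implies dynamical stability in the sense of \cite{AW26}.

\begin{theorem}[The ideal lemniscate]\label{thm:exist}
There is a smooth closed unit-speed expander $\gamma:\R/2\pi\Z\to\R^2$, with $10.9<\sigma<11.03$, that has the following properties.
\begin{enumerate}
\item[(i)] \textbf{Symmetries.} We have $\gamma(-s)=(-x(s),y(s))$ and $\gamma(s+\pi)=(x(s),-y(s))$. The turning number is zero.
\item[(ii)] \textbf{Shape.} The only self-intersection is a transversal double point at the origin, and the two lobes are convex. The curvature has exactly two zeros, both simple, and
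\[
|k-(2.40953\cos s-0.0366\cos3s-0.00114\cos5s)|<0.002 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Stability of all covers]\label{thm:stable}
For every $n\ge1$, the $n$-fold cover of $\gamma$ is dynamically stable.
\end{theorem}

\begin{theorem}[Stable rosettes]\label{thm:rosette}
There is $\varepsilon_0>0$ such that, for all integers $\omega\neq0$ and $n>|\omega|/\varepsilon_0$, there is a closed, dynamically stable expander of turning number $\omega$ with exactly $2n$ inflection points. If $\omega$ and $n$ are coprime, it is not a multiple cover. In particular, each nonzero turning number carries infinitely many pairwise non-similar stable expanders.
\end{theorem}

\begin{corollary}[The conjectures of Andrews and Wheeler]\label{cor:conj}
Conjecture 1.4(c) of \cite{AW26} is false, and so is Conjecture 1.5 for the ideal flow. Every regular homotopy class contains a nonempty open set of initial curves for which the length is asymptotic to a positive multiple of $t^{1/6}$.
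\end{corollary}

\paragraph{Organisation of the paper.}
Section~\ref{sec:aux} introduces an approximate profile and estimates the curves near it. Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}. Section~\ref{sec:lin} locates the spectrum of $\LL$ for every Floquet multiplier. Section~\ref{sec:final} deduces the remaining results.

\section{Auxiliary estimates and an approximate profile}\label{sec:aux}

\subsection{Fourier conventions}
Let $I=[-\hp,\hp]$, and put $\av u=\frac1\pi\int_Iu\,ds$ and $\|u\|^2=\av{|u|^2}$. We write $\Ce,\Co$ for the cosine series with only even, respectively only odd, frequencies. The sine series $\Se,\So$ are defined likewise. For $u$ in one of these classes, with coefficients $u_n$, we have $\|u\|^2=u_0^2+\frac12\sum_{n\ge1}u_n^2$.

Put $|u|_j=\sum n^j|u_n|$. The norm $|\cdot|_0$ is submultiplicative and dominates the supremum. The operator $\partial^{-1}$ discards the constant term of a series and integrates the rest termwise. The notation $u=b\pm e$ means $|u-b|\le e$.

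For an even function $Y$ and an even integer $n>0$,
\begin{equation}\label{eq:trace}
Y(\hp)=\av Y+\av{sY'},\qquad \av{s\sin ns}=-\frac{\cos(n\pi/2)}n,\qquad \|s\|\le0.907,\qquad\|s-\sin2s\|\le0.568 .
\end{equation}

\subsection{The approximate profile}
Set
\[
\alpha_*=2.40953,\qquad v_*=-0.0366\cos3s-0.00114\cos5s,\qquad k_*=\alpha_*\cos s+v_*,\qquad \sigma_*=10.9655 .
\]
Let $\theta_*=\partial^{-1}k_*$ and $a_*=k_*k_*''-\frac12k_*'^2$. Define $t_n,r_n$ by the following table, and let them vanish for $n=0$ and $n>9$.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$n$&1&2&3&4&5&6&7&8&9\\\hline
$t_n$&1.03172&0.87155&0.39968&0.12417&0.02777&0.00433&0.00034&$-0.00004$&$-0.00002$\\
$r_n$&0.83481&0.68397&0.31378&0.09711&0.02171&0.00338&0.00027&$-0.00003$&$-0.00002$
\end{tabular}
\end{center}
Put
\[
T_*=\Big(\sum_{n\text{ even}}t_n\cos ns,\ \sum_{n\text{ odd}}t_n\sin ns\Big),\qquad
h_*=\sum_{n\text{ odd}}r_n\cos ns,\qquad q_*=-\sum_{n\text{ even}}r_n\sin ns,
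\]
and $\gamma_*=\partial^{-1}T_*$, $\Gamma_*=\partial^{-1}\gamma_*$.

\begin{lemma}[Defects]\label{lem:defect}
We have $T_*(0)=(1.00001,0)$ and
\[
\|T_*'-k_*T_*^\perp\|\le6\cdot10^{-5},\qquad \|(q_*'-1+k_*h_*,\ h_*'-k_*q_*)\|\le6\cdot10^{-5}.
\]
Up to $10^{-5}$ in each coefficient,
\begin{align*}
a_*&=-4.36344-0.87925\cos2s+0.35124\cos4s+0.02583\cos6s-0.00040\cos8s,\\
\E[k_*]&=-9.15416\cos s-3.44101\cos3s-0.23715\cos5s\\
&\qquad+0.02471\cos7s-0.00116\cos9s-0.00002\cos11s .
\end{align*}
\end{lemma}

\begin{proof}
Multiply out the polynomials. Write $k_l$ for the coefficients of $k_*$, and set $t_{-n}=(-1)^nt_n$ and $r_{-n}=(-1)^{n+1}r_n$. Up to sign, the $n$th coefficients of the two defects are
\[
nt_n-\tfrac12\sum_lk_l(t_{n-l}+t_{n+l})\qquad\text{and}\qquad nr_n-\tfrac12\sum_lk_l(r_{n-l}+r_{n+l}).
\]
The second defect also has the constant term $\frac12\sum_lk_lr_l-1$. Evaluating these gives norms of about $4.6\cdot10^{-5}$ and $4.9\cdot10^{-5}$. For the last two formulas, use $a_*'=k_*k_*'''$, $\av{a_*}=-\frac32\|k_*'\|^2$ and \eqref{eq:frame}.
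\end{proof}

\subsection{Nearby curves}
Consider the curvatures
\begin{equation}\label{eq:box}
k=\alpha\cos s+v,\qquad |\alpha-\alpha_*|\le3\cdot10^{-4},\qquad v\in\mathcal B:=\{v\in\Co: v_1=0,\ |v-v_*|_2\le0.01\}.
\end{equation}
Given such a $k$, let $\theta=\partial^{-1}k$ and $\gamma(s)=\int_{\pi/2}^sT$.

\begin{lemma}[Comparison]\label{lem:compare}
Under \eqref{eq:box} we have $|a-a_*|\le0.04$ and $\|T-T_*\|\le4.5\cdot10^{-4}$. On $[0,\hp]$,
\begin{equation}\label{eq:qh}
|(q,h)-(q_*,h_*)|\le\hp\big(0.8\|k-k_*\|+6\cdot10^{-5}\big)\le1.2\cdot10^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
The differences $k-k_*$, $k'-k_*'$ and $k''-k_*''$ are at most $0.0015$, $0.0037$ and $0.0103$ in modulus. This gives the bound on $a$. Also $\|k-k_*\|\le8.2\cdot10^{-4}$ and $\|\theta-\theta_*\|\le3.4\cdot10^{-4}$.

The system $T'=kT^\perp$ preserves the Euclidean norm. So by Lemma~\ref{lem:defect}, $T_*$ lies within $10^{-5}+\hp\cdot6\cdot10^{-5}$ of $(\cos\theta_*,\sin\theta_*)$. This gives the bound on $T$.

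The homogeneous part of the system for $(q,h)$ in \eqref{eq:frame} also preserves the norm. Both $(q,h)$ and $(q_*,h_*)$ vanish at $\hp$. Integrating from there and using $\|(q_*,h_*)\|\le0.8$ gives \eqref{eq:qh}.
\end{proof}

\begin{lemma}[Closing]\label{lem:close}
For each $v\in\mathcal B$ there is exactly one $\alpha=\alpha(v)$ in the range \eqref{eq:box} for which $\gamma$ is $2\pi$-periodic. It depends smoothly on $v$, and
\[
|\alpha(v_*)-\alpha_*|\le1.2\cdot10^{-4},\qquad |D\alpha(v)\dot v|\le0.0145|\dot v|_2 .
\]
\end{lemma}

\begin{proof}
Since $T_y\in\So$, the curve closes exactly when $\av{\cos\theta}=0$. By Lemma~\ref{lem:compare}, $\av{T_y\sin s}\ge0.515$ and $|\av{T_y\sin ns}|\le0.201$ for odd $n\ge3$. Hence
\[
\partial_\alpha\av{\cos\theta}\le-0.515,\qquad |D_v\av{\cos\theta}\dot v|\le\tfrac{0.201}{27}|\dot v|_2 .
\]
We have $q(0)=-\hp\av{\cos\theta}$ and $q_*(0)=0$. So \eqref{eq:qh} gives $|\av{\cos\theta}|\le6\cdot10^{-5}$ when $k=k_*$. The intermediate value and implicit function theorems finish the proof.
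\end{proof}

For these closed curves $\gamma=\partial^{-1}T$, and
\[
k,h,y\in\Co,\qquad x,q\in\Se,\qquad a,T_x\in\Ce,\qquad T_y\in\So .
\]
Thus they have the symmetries in Theorem~\ref{thm:exist}(i), and \eqref{eq:qh} holds for all $s$. In particular $|q|\le0.786$ and $h_1=0.83481\pm0.0017$.

\section{Contraction and proof of Theorem \ref{thm:exist}}\label{sec:exist}

\subsection{The fixed point}
For $v\in\mathcal B$ take $\alpha=\alpha(v)$, and write $\mathcal N(k)=k^2k''-\frac12kk'^2$. Define $\sigma=\sigma(v)$ by requiring that $\alpha\cos s+\mathcal N(k)+\sigma h$ has no $\cos s$ term. Set
\[
\mathcal T(v):=-\partial^{-4}\big(\alpha\cos s+\mathcal N(k)+\sigma h\big).
\]
A fixed point of $\mathcal T$ is a solution of \eqref{eq:exp}, and it is smooth by bootstrapping.

\begin{proposition}[Contraction]\label{prop:contract}
On $\mathcal B$ we have $10.9<\sigma<11.03$. The map $\mathcal T$ is a contraction of $\mathcal B$ into itself.
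\end{proposition}

\begin{proof}
For $g\in\Co$ let $\Pi g=g-g_1h/h_1$. The table and \eqref{eq:qh} give $\sum_{n\ge3}n^{-2}|h_n|\le0.044\,h_1$. Therefore
\begin{equation}\label{eq:weight}
|\partial^{-4}\Pi g|_2\le[g]:=0.044|g_1|+\sum_{n\ge3}\frac{|g_n|}{n^2},\qquad [g]\le\tfrac19|g|_0,\qquad [g]\le0.183\|g\| .
\end{equation}

\smallskip\noindent\textbf{Step 1: the cubic term.}
We have $D\mathcal N(k)u=k^2u''-kk'u'+(2kk''-\frac12k'^2)u$. Let $\mathcal N_0$ be this operator at $k=\alpha\cos s$. Then
\[
\mathcal N_0\cos ns=-\frac{\alpha^2}8\Big((2n^2+2n+3)\cos(n-2)s+(4n^2+10)\cos ns+(2n^2-2n+3)\cos(n+2)s\Big),
\]
with $\alpha^2/8\le0.726$. If $\dot v_1=0$, it follows that
\[
[\mathcal N_0\dot v]\le0.557|\dot v|_2,\qquad |(\mathcal N_0\dot v)_1|\le2.18|\dot v|_2 .
\]
In both bounds the worst frequency is $n=3$.

On $\mathcal B$ we have $|v|_0\le0.0389$, $|v|_1\le0.119$ and $|v|_2\le0.368$. So the three coefficients of $D\mathcal N(k)-\mathcal N_0$ have $|\cdot|_0$-norms at most $0.19$, $0.385$ and $2.29$. Hence, throughout \eqref{eq:box},
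\[
|(D\mathcal N(k)-\mathcal N_0)\dot v|_0\le0.58|\dot v|_2,\qquad |\cos s+D\mathcal N(k)\cos s|_0\le20.3 .
\]
Consequently the first coefficient of $\alpha\cos s+\mathcal N(k)$ is $-9.1542\pm0.034$. Dividing by $-h_1$ gives the bounds on $\sigma$.

\smallskip\noindent\textbf{Step 2: the Lipschitz constant.}
Let a dot denote differentiation in the direction $\dot v$. Then
\[
\dot{\mathcal T}=-\partial^{-4}\Pi\big(\dot\alpha\cos s+D\mathcal N(k)\dot k+\sigma\dot h\big).
\]
Here $\dot h=q\dot\theta-\dot\gamma\cdot N$ and $\|\dot\gamma\|\le\|\dot\theta\|$. Lemma~\ref{lem:close} gives $\|\dot\theta\|\le0.0282|\dot v|_2$. By \eqref{eq:weight} and Step 1,
\[
\frac{|\dot{\mathcal T}|_2}{|\dot v|_2}\le0.557+\frac{0.58}9+\frac{20.3\cdot0.0145}9+11.03\cdot0.183\cdot1.786\cdot0.0282<0.8 .
\]

\smallskip\noindent\textbf{Step 3: the centre.}
At $v=v_*$ we have $\mathcal T(v_*)-v_*=-\partial^{-4}\Pi(\E[k]+\sigma_*h)$, because $\Pi h=0$. Lemma~\ref{lem:defect} gives $[\E[k_*]+\sigma_*h_*]\le0.0007$. Lemma~\ref{lem:close} and Step 1 give $[\E[k]-\E[k_*]]\le0.0003$. By \eqref{eq:qh}, $|h-h_*|\le2.1\cdot10^{-4}$, so $[\sigma_*(h-h_*)]\le0.0005$. Thus $|\mathcal T(v_*)-v_*|_2\le0.0015$. Since $0.0015+0.8\cdot0.01<0.01$, the ball is mapped into itself.
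\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take the fixed point of $\mathcal T$. Only the shape remains to be checked.

For odd $n$ we have $|\cos ns|\le n|\cos s|$, so $|k-\alpha\cos s|\le0.12|\cos s|$. Thus $k$ has the sign of $\cos s$, and its zeros are simple. On $[0,\hp]$ the angle $\theta$ increases from $0$ to $2.4215\pm0.001$, which lies in $(\hp,\pi)$. So on this interval $y$ increases to $y(\hp)=0$, while $x$ first increases and then decreases between its zeros $0$ and $\hp$. The open quarter-arc is therefore embedded in the open fourth quadrant. The symmetries now give (ii).
\end{proof}

\subsection{Bounds on the profile}
From now on $\gamma$ is the ideal lemniscate. Define
\begin{equation}\label{eq:Rw}
\Gamma:=\partial^{-1}\gamma,\qquad R:=\sigma\Gamma-F,\qquad w:=(R-F)\cdot\gamma .
\end{equation}
The $x$-components of $F,\Gamma,R$ lie in $\Ce$, their $y$-components lie in $\So$, and $w\in\Se$. Since $F'=-\sigma hN$,
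\begin{equation}\label{eq:Rprime}
R'=\sigma qT,\qquad (F\cdot\gamma)'=a+\sigma h^2,\qquad w=\sigma\Gamma\cdot\gamma-2\partial^{-1}(a+\sigma h^2).
\end{equation}

\begin{lemma}[Profile bounds]\label{lem:data}
The functions $T,\gamma,\Gamma$ differ from $T_*,\gamma_*,\Gamma_*$ by at most $4.5\cdot10^{-4}$ in norm. Furthermore,
\begin{gather*}
|a|\le5.7,\quad|\gamma|\le1.172,\quad|\Gamma|\le1.11,\quad|q|\le0.786,\quad|F|\le7.4,\\
\|\gamma\|\le0.8,\quad\|h\|\le0.633,\quad0.487\le\|q\|\le0.49,\quad\|T_x\|\le0.624,\quad0.78\le\|T_y\|\le0.784 .
\end{gather*}
Finally, $\|w-w_*\|\le0.09$ and $\|w\|\le1.08$, where
\[
w_*:=-0.574\sin2s-1.253\sin4s-0.241\sin6s-0.019\sin8s .
\]
\end{lemma}

\begin{proof}
All claims except those on $F$ and $w$ follow from the table and Lemma~\ref{lem:compare}. Here we also use that $|\gamma-\gamma_*|$ and $|\Gamma-\Gamma_*|$ are at most $\hp\cdot4.5\cdot10^{-4}$ pointwise.

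For $F$, note that $\|k''''\|=\|ak+\sigma h\|\le\|a_*k_*+\sigma_*h_*\|+0.15\le3$. Since $k'''(0)=0$, this gives $|k'''|\le3\pi/2$.

For $w$, we have to four decimals
\begin{align*}
\Gamma_*\cdot\gamma_*&=0.4847\sin2s+0.0418\sin4s+0.0013\sin6s,\\
h_*^2&=0.3979+0.6172\cos2s+0.2802\cos4s+0.0676\cos6s+0.0070\cos8s+0.0003\cos10s .
\end{align*}
Inserting the starred quantities in \eqref{eq:Rprime} gives $w_*$ to within $0.002$ in norm. On $\Ce$ the operator $2\partial^{-1}$ has norm $1$. So the errors in $a$, $h^2$, $\Gamma\cdot\gamma$ and $\sigma$ contribute at most $0.04$, $0.017$, $0.012$ and $0.008$ respectively.
\end{proof}

\section{The linearised operator, lobe by lobe}\label{sec:lin}

By the symmetries of $\gamma$, the operator $\LL$ commutes with $s\mapsto s+\pi$ and with $s\mapsto-s$. For $|\zeta|=1$, let $\mathcal H_\zeta$ be the space of complex functions, locally in $H^3$, with $f(s+\pi)=\zeta f(s)$. On it define
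\[
Q(f,\tilde f):=-\av{\overline{\tilde f}\,\LL f},
\]
first for smooth $f$ and then by continuity. The interval $I$ parametrises one lobe, and $k(\pm\hp)=0$, $\gamma(\pm\hp)=0$, $q'(\pm\hp)=1$.

\subsection{Two forms of the linearisation}
A \emph{lift} of $f$ is a vector field $X=fN+gT$ with $g'=kf$. Two lifts differ by a constant multiple of $T$. Put
\[
\phi:=f'+kg,\qquad\kappa:=\phi',\qquad V:=X^\perp+\phi\gamma,\qquad V_T:=V\cdot T .
\]
Then
\begin{equation}\label{eq:lift}
X'=\phi N,\qquad V'=\kappa\gamma,\qquad V_T=q\phi-f .
\end{equation}
The rotation field $\gamma^\perp$ is a lift of $q$, with $\phi=1$, $\kappa=0$ and $V=0$. For two lifts $X,\tilde X$ define the densities
\begin{align*}
\fs(X,\tilde X)&:=\kappa'\tilde\kappa'+a\phi\tilde\phi+\sigma\phi(h\tilde g-q\tilde f)+\sigma f\tilde f,\\
\fb(X,\tilde X)&:=\kappa'\tilde\kappa'+\sigma V_T\tilde V_T+\kappa F\cdot\tilde V+\tilde\kappa R\cdot V+w\kappa\tilde\phi .
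\end{align*}
The advantage of the second is that $\fb(\gamma^\perp,\cdot)=0$ pointwise.

\begin{lemma}[Local identities]\label{lem:forms}
For smooth $f$, let $Z:=(k\kappa''+k''\kappa-k'\kappa')T+\kappa'''N$. Then
\begin{align}
-\tilde f\LL f&=\fs(X,\tilde X)+\big(\kappa''\tilde\phi-\kappa'\tilde\kappa-Z\cdot\tilde X-\phi F^\perp\cdot\tilde X\big)',\label{eq:id1}\\
\fb(X,\tilde X)&=\fs(X,\tilde X)+\big(\tilde\phi R\cdot V-\phi F^\perp\cdot\tilde X\big)'.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Since $\E+\sigma h\equiv0$, we may compute $\LL f$ from the variation $X$. This variation preserves arclength to first order. It has $\delta k=\kappa$ and $\delta h=V_T$, and $Z=\delta a\,T+\kappa'''N$. Linearising \eqref{eq:frame} gives $Z'=\delta\E\,N-\kappa F^\perp$. Taking the product with $\tilde X$, we obtain
\[
-\tilde f\LL f=\kappa'\tilde\kappa'-\kappa F^\perp\cdot\tilde X-\sigma V_T\tilde f+(\kappa''\tilde\phi-\kappa'\tilde\kappa-Z\cdot\tilde X)' .
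\]
Now $(F^\perp)'=\sigma hT$ and $F^\perp\cdot N=a$. Hence
\[
-\kappa F^\perp\cdot\tilde X=\phi(\sigma h\tilde g+a\tilde\phi)-(\phi F^\perp\cdot\tilde X)',
\]
which gives \eqref{eq:id1}. On the other hand, by \eqref{eq:Rprime} and \eqref{eq:lift},
\begin{align*}
-\kappa F^\perp\cdot\tilde X&=\kappa F\cdot\tilde V-\kappa\tilde\phi F\cdot\gamma,\\
-\sigma V_T\tilde f&=\sigma V_T\tilde V_T-\tilde\phi R'\cdot V
=\sigma V_T\tilde V_T+\tilde\kappa R\cdot V+\kappa\tilde\phi R\cdot\gamma-(\tilde\phi R\cdot V)' .
\end{align*}
Comparing the two computations gives \eqref{eq:id2}.
\end{proof}

A \emph{Bloch lift} of $f\in\mathcal H_\zeta$ is a lift with $g(s+\pi)=-\zeta g(s)$. If $\zeta\ne-1$, every $f$ has exactly one. For a Bloch lift, $\phi,\kappa,V_x,X_y$ have multiplier $\zeta$, while $V_y,X_x$ have multiplier $-\zeta$. The boundary terms in Lemma~\ref{lem:forms} then cancel, and
\begin{equation}\label{eq:Q}
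Q(f,\tilde f)=\av{\fs(X,\overline{\tilde X})}=\av{\fb(X,\overline{\tilde X})}.
\end{equation}

On $I$, an even $f$ is always given the lift with $g$ odd. Then $\kappa,V_x$ are even and $\phi,V_y$ are odd. For odd $f$, every lift has the opposite parities. Consequently even and odd functions are orthogonal for $\av{\fb}$.

\subsection{Odd lobes}

\begin{lemma}[Coercivity on odd lobes]\label{lem:odd}
Let $f\in H^3(I)$ be real and odd, with $f'(\pm\hp)=0$. Then $P_{\mathrm o}(f):=\av{\fb(X,X)}$ is independent of the lift. For a suitable lift,
\[
\|\phi\|\le\tfrac19\|\phi''\|,\qquad P_{\mathrm o}(f)\ge0.48\|\phi''\|^2+5.4\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The function $f$ extends to an element of $\mathcal H_{-1}\cap\So$, and all its lifts are Bloch lifts. So $P_{\mathrm o}(f)=Q(f,f)=\av{\fs(X,X)}$.

We have $\phi\in\Co$. Adding a multiple of $T$ to $X$ adds the same multiple of $k$ to $\phi$, so we may arrange $\phi_1=0$. This gives the first inequality.

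By parity, $X=(m,0)+Y$ with $m$ constant and $Y=\partial^{-1}(\phi N)$. Thus $\|Y\|\le\|\phi\|$. From $f=-mT_y+Y\cdot N$ we get $0.78|m|\le\|f\|+\|\phi\|$. Since $|g|\le|m|+|Y|$, Lemma~\ref{lem:data} yields
\[
|\av{\phi(hg-qf)}|\le1.6\|\phi\|\|f\|+2\|\phi\|^2\le\tfrac12\|f\|^2+3.28\|\phi\|^2 .
\]
Hence $P_{\mathrm o}(f)\ge\|\phi''\|^2-42\|\phi\|^2+\frac\sigma2\|f\|^2$, and the claim follows.
\end{proof}

\subsection{The adjoint rotation mode}
The density $\fb$ annihilates rotations in its first argument only, because $\fb(X,\gamma^\perp)=w\kappa$. We now correct $\gamma^\perp$ in the second argument, without changing its boundary values.

\begin{lemma}[Adjoint mode]\label{lem:adj}
There is a smooth odd function $E$ on $I$, with a lift $X_E$, such that $X_E,\phi_E,\kappa_E$ vanish at $\pm\hp$ and
\[
\|\phi_E''\|\le0.27,\qquad\|\phi_E\|\le0.036,\qquad\|X_E\|\le0.034,\qquad\|E\|\le0.025 .
\]
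There are also $b_0,b_1\in\Ce$ and $b_2\in\So$ such that every lift $X$ on $I$ satisfies
\begin{equation}\label{eq:flux}
\fb(X,\gamma^\perp+X_E)=\Psi[X]',\qquad\Psi[X]:=b_0\kappa+b_1V_x+b_2V_y .
\end{equation}
The values $\beta_i:=b_i(\hp)$ satisfy $0\le\beta_0\le0.46$, $-2.8\le\beta_1\le0.1$ and $|\beta_2|\le0.33$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a periodic problem.}
Let $\mathcal K$ be the space of $\phi\in\Ce\cap H^2$ with $\av\phi=\av{\phi T_x}=0$. For $\phi\in\mathcal K$, the field $X=\partial^{-1}(\phi N)$ is a Bloch lift with $\zeta=1$. Moreover $X,\kappa,V$ vanish at $\pm\hp$.

By the table, the constraint $\av{\phi T_x}=0$ forces $\|\phi_2\cos2s\|\le0.145\|\phi-\phi_2\cos2s\|$. Hence
\[
\|\phi\|\le0.0632\|\phi''\|,\qquad\|\kappa\|\le0.2514\|\phi''\| .
\]
The table also shows that $T_y\sin s+0.3626T_x$ lies within $0.102$ of a constant in norm. So $|\av{\phi T_y\sin s}|\le0.102\|\phi\|$. This controls the only term of frequency one in $\phi N$, and therefore
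\[
\|X\|^2\le\big(\tfrac14+\tfrac32\cdot0.102^2\big)\|\phi\|^2\le0.52^2\|\phi\|^2 .
\]
Since $|hg-qf|\le|\gamma||X|$, we obtain from \eqref{eq:Q}
\[
\av{\fb(X,X)}\ge\|\phi''\|^2-(5.7+11.03\cdot1.172\cdot0.52)\|\phi\|^2\ge0.95\|\phi''\|^2 .
\]
Next, $\av{\kappa x}=-\av{\phi T_x}=0$, so $|\av{w\kappa}|\le\|w+1.3x\|\|\kappa\|\le0.97\|\kappa\|$. By the Lax--Milgram lemma there is $\phi^\circ\in\mathcal K$ with
\begin{equation}\label{eq:LM}
\av{\fb(X,\gamma^\perp+X^\circ)}=0\qquad\text{for all }\phi\in\mathcal K .
\end{equation}
It satisfies
\begin{equation}\label{eq:small}
\|\phi^{\circ\prime\prime}\|\le0.26,\quad\|\phi^\circ\|\le0.0165,\quad\|X^\circ\|\le0.0086,\quad|\phi_2^\circ|\le0.00334,\quad|\phi^\circ|\le0.03 .
\end{equation}
The last bound follows by applying Cauchy--Schwarz to the coefficients of frequency at least $4$.

Put $d:=1+\phi^\circ(\hp)\in[0.97,1.03]$, and define
\[
X_E:=d^{-1}(\gamma^\perp+X^\circ)-\gamma^\perp,\qquad E:=X_E\cdot N .
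\]
The boundary values and the four norm bounds follow from \eqref{eq:small}.

\smallskip\noindent\textbf{Step 2: the flux.}
Define
\[
Z^\circ:=\phi^\circ R-\sigma\partial^{-1}(f^\circ T),\qquad\varrho:=F\cdot X^{\circ\perp}+\sigma\gamma\cdot\partial^{-1}(f^\circ T)\in\Se .
\]
Then $Z^{\circ\prime}=\kappa^\circ R+\sigma V_T^\circ T$. Using $V'=\kappa\gamma$ and \eqref{eq:Rw}, we find for every lift $X$
\[
\fb(X,\gamma^\perp+X^\circ)=(\kappa\kappa^{\circ\prime}+V\cdot Z^\circ)'+\kappa\,(w+\varrho-\kappa^{\circ\prime\prime}).
\]
In \eqref{eq:LM}, $\kappa$ ranges over all elements of $\Se\cap H^1$ orthogonal to $x$. Hence, first weakly and then classically,
\begin{equation}\label{eq:adjode}
\kappa^{\circ\prime\prime}=w+\varrho-zx\qquad\text{for some constant }z .
\end{equation}
Since $\kappa x=V_x'$, this proves \eqref{eq:flux} with $(b_0,b_1,b_2)=d^{-1}(\kappa^{\circ\prime},\,z+Z^\circ_x,\,Z^\circ_y)$.

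\smallskip\noindent\textbf{Step 3: boundary values.}
We have $\|\varrho\|\le(7.4+11.03\cdot1.172)\cdot0.0086\le0.18$, and so $\|w+\varrho-w_*\|\le0.27$. The $\sin2s$ coefficient of \eqref{eq:adjode} gives
\[
zx_2=-0.574\pm(0.27\sqrt2+0.027),\qquad x_2=0.4358\pm0.0004 .
\]
Thus $-2.27\le z\le-0.37$.

By \eqref{eq:trace}, $\kappa^{\circ\prime}(\hp)=4\phi^\circ_2+\av{(s-\sin2s)\kappa^{\circ\prime\prime}}$. The same formulas give
\[
\av{(s-\sin2s)w_*}=0.2755\pm0.0005,\qquad\av{(s-\sin2s)x}=-0.0076\pm0.0004 .
\]
The remaining term is at most $0.568\cdot0.27$ in modulus. Hence $0.08\le\kappa^{\circ\prime}(\hp)\le0.445$.

Finally, $|R_x(\hp)|\le0.212\sigma+7.4$. By \eqref{eq:Rprime} and $R_y(0)=0$, we also have $|R_y(\hp)|\le\hp\sigma\|q\|\|T_y\|\le6.66$. Each component of $\partial^{-1}(f^\circ T)$ vanishes somewhere in $[0,\hp]$. So the two components are bounded by $\hp\|X^\circ\|\|T_x\|$ and $\hp\|X^\circ\|\|T_y\|$. This gives $|Z^\circ_x(\hp)|\le0.39$ and $|Z^\circ_y(\hp)|\le0.32$. Dividing by $d$ yields the bounds on the $\beta_i$.
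\end{proof}

\subsection{Even lobes}
The next lemma is the main estimate. It imposes no boundary condition on $f$.

\begin{lemma}[Positivity on even lobes]\label{lem:even}
Let $f\in H^3(I)$ be real and even. Put $A:=\frac2\pi f'(\hp)$ and
\[
P_{\mathrm e}(f):=\av{\fb(X,X)}-A\,\Psi[X](\hp).
\]
Then $P_{\mathrm e}(f)\ge\frac12A^2$. If $A=0$, then $P_{\mathrm e}(f)\ge0.8\|f\|^2$.
\end{lemma}

\begin{proof}
Since $F+R=\sigma\Gamma$,
\[
\av{\fb(X,X)}=\|\kappa'\|^2+\sigma\|V_T\|^2+\sigma\av{\kappa\,\Gamma\cdot V}+\av{w\kappa\phi}.
\]

\smallskip\noindent\textbf{Step 1: coordinates.}
Extend $\kappa$ to an element of $\Ce$. Its mean is $\frac2\pi\phi(\hp)=A$. Write
\[
\kappa=A+B\cos2s+\kappa^\sharp,\qquad\phi=As+\tfrac12B\sin2s+\phi^\sharp,\qquad V=(m,0)+\partial^{-1}(\kappa\gamma),
\]
where $m$ is a constant, $\kappa^\sharp$ has frequencies at least $4$, and $\phi^\sharp=\partial^{-1}\kappa^\sharp$. Set
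\[
C:=\av{V_T\cos2s},\qquad D:=\|\kappa^{\sharp\prime}\| .
\]
Then $\|\kappa^\sharp\|\le D/4$, $\|\phi^\sharp\|\le D/16$ and $|\phi^\sharp|\le0.102D$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sigma\|V_T\|^2\ge0.9\|V_T\|^2+10\av{V_T}^2+20C^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: four kernels.}
Let $G(\cdot,\cdot)$ be the symmetric bilinear form with $G(\kappa,\kappa)=\av{\kappa\,\Gamma\cdot\partial^{-1}(\kappa\gamma)}$. Integration by parts gives, for $j=0,2$,
\[
\av{V_T}=-\av{\kappa|\gamma|^2},\qquad C=x_2m+\av{\kappa M},\qquad2G(\cos js,\kappa)=\av{\kappa H_j},
\]
where
\[
M:=-\gamma\cdot\partial^{-1}(T\cos2s),\qquad H_j:=\Gamma\cdot\partial^{-1}(\gamma\cos js)-\gamma\cdot\partial^{-1}(\Gamma\cos js).
\]
Multiplying out the starred polynomials gives
\begin{align*}
|\gamma|^2&\approx0.637+0.684\cos2s+0.049\cos4s+0.001\cos6s,\\
M&\approx0.143+0.065\cos2s-0.085\cos4s-0.008\cos6s,\\
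H_0&\approx1.114+0.126\cos2s+0.035\cos4s+0.001\cos6s,\\
H_2&\approx0.063-0.384\cos2s-0.037\cos4s+0.002\cos6s .
\end{align*}
In each line the error is at most $0.003$ in norm. Indeed, each function is a sum of at most two products. Every factor is bounded by $1.2$ and has error at most $4.5\cdot10^{-4}$ in norm. Rounding contributes less than $8\cdot10^{-4}$.

For $\nu=1,2,3$, the product formulas give $\|\partial^{-1}(\kappa^\sharp\cos\nu s)\|\le\frac4{16-\nu^2}\|\kappa^\sharp\|$, and likewise with $\sin\nu s$. We apply this to the first three harmonics of $\gamma_*$. For the rest of $\gamma$ we use $\|\partial^{-1}u\|\le\|u\|$. The result is $\|\partial^{-1}(\kappa^\sharp\gamma)\|\le0.4\|\kappa^\sharp\|$. Hence
\[
|G(\kappa^\sharp,\kappa^\sharp)|\le0.028D^2 .
\]

\smallskip\noindent\textbf{Step 3: linear quantities.}
Below, an interval stands for a constant lying in that interval. From Step 2, the table and \eqref{eq:trace},
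\begin{align*}
-\av{V_T}&=[0.634,0.640]A+[0.3398,0.3442]B\pm0.0095D,\\
m&=[2.292,2.297]C-[0.320,0.336]A-[0.069,0.080]B\pm0.037D,\\
\sigma\av{\kappa\Gamma_x}&=-[1.18,1.21]B\pm0.017D,\\
\kappa(\hp)&=A-B\pm0.568D,\\
V_x(\hp)=m+\av{s\kappa x}&=[2.292,2.297]C-[0.109,0.127]A-[0.112,0.126]B\pm0.16D,\\
|V_y(\hp)|=\hp|\av{\kappa y}|&\le0.99|A|+0.43|B|+0.29D .
\end{align*}
The coefficients of $A^2$, $AB$ and $B^2$ in $\av{w\kappa\phi}$ are, by \eqref{eq:trace} and Lemma~\ref{lem:data},
\begin{gather*}
\av{sw}=-0.012\pm0.083,\qquad\av{w(s\cos2s+\tfrac12\sin2s)}=-0.447\pm0.063,\\
\tfrac14\av{w\sin4s}=-0.157\pm0.017 .
\end{gather*}
Its remaining terms are bounded by Cauchy--Schwarz, using $\|w\|\le1.08$, $|s|\le\hp$ and Step 1.

\smallskip\noindent\textbf{Step 4: summation.}
Each row of the next table records a lower bound for the term on the left. The bound has the form
\[
c_1A^2+c_2AB+c_3B^2-c_4|A|D-c_5|B|D+c_6D^2-\ell\,|C| ,
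\]
with $c_2$ a constant in the stated interval. Blank entries are zero.
\begin{center}\small
\begin{tabular}{lrcrrrrc}
\toprule
&$c_1$&$c_2$&$c_3$&$c_4$&$c_5$&$c_6$&$\ell$\\\midrule
$\|\kappa'\|^2$&&&$2$&&&$1$&\\
$10\av{V_T}^2$&$4.01$&$[4.30,4.41]$&$1.15$&$0.13$&$0.07$&&\\
$\sigma G(\kappa,\kappa)$&$6.05$&$[0.65,0.73]$&$-1.08$&$0.08$&$0.09$&$-0.31$&\\
$\sigma m\av{\kappa\Gamma_x}$&&$[0.37,0.41]$&$0.08$&$0.01$&$0.05$&$-0.01$&$2.78|B|+0.04D$\\
$\av{w\kappa\phi}$&$-0.10$&$[-0.51,-0.38]$&$-0.18$&$0.50$&$0.21$&$-0.03$&\\
$-\beta_0A\kappa(\hp)$&$-0.46$&$[0,0.46]$&&$0.27$&&&\\
$-\beta_1AV_x(\hp)$&$-0.36$&$[-0.36,0.02]$&&$0.45$&&&$6.44|A|$\\
$-\beta_2AV_y(\hp)$&$-0.33$&$[-0.15,0.15]$&&$0.10$&&&\\\midrule
Sum&$8.81$&$[4.30,5.80]$&$1.97$&$1.54$&$0.42$&$0.65$&\\\bottomrule
\end{tabular}
\end{center}
We add the term $20C^2$ from \eqref{eq:bessel} and minimise over $C$. This gives
\begin{equation}\label{eq:evenfinal}
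P_{\mathrm e}(f)-0.9\|V_T\|^2\ge8.29A^2-6.25|AB|+1.87B^2-(1.55|A|+0.43|B|)D+0.64D^2 .
\end{equation}
Minimising over $D$ and then over $B$, we see that the right-hand side is at least
\[
7.35A^2-6.78|AB|+1.79B^2\ge0.9A^2 .
\]
This proves the first claim.

If $A=0$, the right-hand side of \eqref{eq:evenfinal} is at least $\frac12(2B^2+D^2)=\frac12\|\kappa'\|^2$. In this case $\|\phi\|\le\frac14\|\kappa'\|$, so $\|f\|\le\|V_T\|+0.2\|\kappa'\|$ by \eqref{eq:lift}. Therefore
\[
\|f\|^2\le\big(\tfrac1{0.9}+0.08\big)P_{\mathrm e}(f)\le1.25P_{\mathrm e}(f).\qedhere
\]
\end{proof}

\subsection{Assembling the lobes}
Given $f\in\mathcal H_\zeta$, put
\[
c:=\tfrac12\big(f'(\hp)+f'(-\hp)\big),\qquad A:=\tfrac1\pi\big(f'(\hp)-f'(-\hp)\big).
\]
On $I$ write
\[
f=f_{\mathrm e}+\hat f+cq ,
\]
with $f_{\mathrm e}$ even and $\hat f$ odd. Then $\hat f'(\pm\hp)=0$ and $f_{\mathrm e}'(\hp)=\hp A$. The functions $E,E',E''$ vanish at $\pm\hp$, so $E$ extends to an element of $\mathcal H_\zeta$ for every $\zeta$.

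\begin{proposition}[Three inequalities]\label{prop:three}
For every $|\zeta|=1$ and every smooth $f\in\mathcal H_\zeta$:
\begin{enumerate}
\item[(i)] $\Re Q(f,f+cE)\ge\frac12|A|^2+5.4\|\hat f\|^2$;
\item[(ii)] $\Re Q(f,f)\ge0.8\|f\|^2$ if $f'(\hp)=0$;
\item[(iii)] $\Re Q(f,f)\ge-0.6\|f\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $\zeta=-1$ follows from the others by continuity. To see this, multiply $f$ by $\exp(i\epsilon(s+\frac12\sin2s))$. This changes the multiplier, and it preserves the condition $f'(\hp)=0$. So assume $\zeta\ne-1$.

Split the Bloch lift as $X=X_{\mathrm e}+\hat X+c\gamma^\perp$. By \eqref{eq:Q}, parity, $\fb(\gamma^\perp,\cdot)=0$ and \eqref{eq:flux},
\[
Q(f,f+cE)=\av{\fb(X_{\mathrm e},\overline{X_{\mathrm e}})}+\av{\fb(\hat X,\overline{\hat X})}+\tfrac2\pi\,\bar c\,\Psi[\hat X](\hp).
\]
Both $\Psi[X]$ and $\phi$ have multiplier $\zeta$. So $\Psi[X]\bar\phi$ is $\pi$-periodic, and its odd part vanishes at $\hp$. The even and odd parts of $\Psi[X]$ are $\Psi[X_{\mathrm e}]$ and $\Psi[\hat X]$. At $\hp$, the even and odd parts of $\phi$ equal $c$ and $\hp A$. Therefore
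\[
\bar c\,\Psi[\hat X](\hp)+\hp\bar A\,\Psi[X_{\mathrm e}](\hp)=0 .
\]
We conclude that
\begin{equation}\label{eq:split}
\Re Q(f,f+cE)=P_{\mathrm e}(f_{\mathrm e})+P_{\mathrm o}(\hat f).
\end{equation}
Here each $P$ of a complex function means the sum of its values on the real and imaginary parts.

Lemmata~\ref{lem:odd} and~\ref{lem:even} now give (i). They also give (ii), since $f'(\hp)=0$ implies $c=A=0$.

For (iii), parity and \eqref{eq:id2} give $Q(f,E)=\av{\fb(\hat X,X_E)}=\av{\fs(\hat X,X_E)}$. By \eqref{eq:id1} and the boundary values of $X_E$, this does not depend on the lift of $\hat f$. We choose the lift from Lemma~\ref{lem:odd} and write $P=P_{\mathrm o}(\hat f)$. Then Lemma~\ref{lem:adj} gives
\[
|Q(f,E)|\le0.27\|\hat\phi''\|+0.645\|\hat\phi\|+0.28\|\hat f\|\le0.51\sqrt P .
\]
Since $\hat f+cq$ is the odd part of $f$, we also have
\begin{equation}\label{eq:c}
0.487|c|\le\|f\|+\|\hat f\| .
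\end{equation}
With $\|\hat f\|\le0.431\sqrt P$ and \eqref{eq:split}, this yields
\[
\Re Q(f,f)\ge P-1.05\sqrt P\big(\|f\|+0.431\sqrt P\big)\ge-0.6\|f\|^2 .\qedhere
\]
\end{proof}

\begin{theorem}[The Floquet spectrum]\label{thm:spec}
For every $|\zeta|=1$, all eigenvalues of $\LL$ on $\mathcal H_\zeta$ have negative real part, with one exception. For $\zeta=1$, the number $0$ is an algebraically simple eigenvalue, with eigenfunction $q$. Its continuation $\mu(\xi)$ to $\zeta=e^{i\pi\xi}$ is real, and $\mu(\xi)\le-\xi^2$ for small real $\xi$.
\end{theorem}

\begin{proof}
We first show that there is at most one eigenvalue with $\Re\mu\ge0$, counted with algebraic multiplicity. Otherwise $\LL$ has a two-dimensional invariant subspace of smooth functions on which its trace has nonnegative real part. Choose an orthonormal basis $f_1,f_2$ of this subspace with $f_2'(\hp)=0$. By Proposition~\ref{prop:three}(ii) and (iii), the real part of the trace is
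\[
-\Re Q(f_1,f_1)-\Re Q(f_2,f_2)\le0.6-0.8<0,
\]
a contradiction.

The map $f\mapsto\overline{f(-\,\cdot\,)}$ preserves $\mathcal H_\zeta$ and commutes with $\LL$. So the spectrum is invariant under conjugation, and any eigenvalue with $\Re\mu\ge0$ is real.

Suppose then that $\LL f=\mu f$, with $f\neq0$ and $\mu\ge0$. By (iii), $\mu\le0.6$. By \eqref{eq:c} and $\|E\|\le0.025$,
\[
|c\av{\bar fE}|\le0.1\|f\|^2+0.02\|\hat f\|^2 .
\]
Testing the equation with $f+cE$ and using (i), we get
\[
0\ge\tfrac12|A|^2+5\|\hat f\|^2+0.9\mu\|f\|^2 .
\]
Hence $\mu=0$ and $A=0$. If $\zeta\ne1$, then $A=0$ forces $f'(\hp)=0$, and (ii) gives $f=0$. So $\zeta=1$. The eigenvalue is simple by the first paragraph, and its eigenfunction is $q$.

For small $\xi$, the continuation $\mu(\xi)$ is the only eigenvalue near $0$, so it is real. Normalise its eigenfunction $f$ by $c=1$. Then $f\to q$ as $\xi\to0$, and $|A|=\frac2\pi|\tan(\pi\xi/2)|\ge|\xi|$. By (i),
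\[
-\mu(\xi)\,\Re\av{f\,\overline{(f+E)}}\ge\tfrac12\xi^2 .
\]
The mean on the left tends to $\av{q(q+E)}\in(0,0.26)$, which proves the last claim.
\end{proof}

\section{Proof of Theorems \ref{thm:stable} and \ref{thm:rosette}}\label{sec:final}

\subsection{From spectral to nonlinear stability}
We use the following result \cite[Theorem 2.1]{PSZ09}. Let $\mathcal X_1$ be densely embedded in $\mathcal X_0$, and let $\mathcal X_*=(\mathcal X_0,\mathcal X_1)_{1-1/p,p}$ with $1<p<\infty$. Consider the equation $\dot u+\mathcal A(u)u=\mathcal F(u)$, with equilibrium $u=0$. Assume:
\begin{itemize}
\item $(\mathcal A,\mathcal F)$ is a $C^1$ map from a neighbourhood of $0$ in $\mathcal X_*$ to $\operatorname{Lin}(\mathcal X_1,\mathcal X_0)\times\mathcal X_0$, and $\mathcal A(0)$ has maximal $L^p$-regularity;
\item near $0$, the equilibria form a finite-dimensional $C^1$ manifold in $\mathcal X_1$, whose tangent space at $0$ is the kernel of the linearisation of $\mathcal F(u)-\mathcal A(u)u$;
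\item $0$ is a semisimple eigenvalue of this linearisation, and the rest of its spectrum has negative real part.
\end{itemize}
Then $0$ is stable in $\mathcal X_*$. Moreover, solutions starting near $0$ exist for all time and converge exponentially in $\mathcal X_*$ to an equilibrium.

\begin{proposition}[Linearised stability]\label{prop:nonlin}
Consider a closed expander with $q\not\equiv0$. Suppose that $0$ is an algebraically simple eigenvalue of its operator $\LL$, and that all other eigenvalues have negative real part. Then the expander is dynamically stable.
\end{proposition}

\begin{proof}
A curve that is $C^6$-close to the expander is a normal graph over it, of a function $u$ that is small in $C^6$. For normal graphs the rescaled flow takes the form
\[
u_\tau=\mathsf a(s,u,u')\,u^{(6)}+\mathsf f(s,u,\dots,u^{(5)}),
\]
with $\mathsf a>0$ and $\mathsf f$ smooth. Its linearisation at $0$ is $\LL$.

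Take $p=8$, $\mathcal X_0=L^p$ and $\mathcal X_1=W^{6,p}$. Then $\mathcal X_*$ embeds in $C^{5,1/8}$, and the first hypothesis is the standard one for a uniformly parabolic operator on a circle. The third holds by assumption, because $\LL$ has compact resolvent and smooth generalised eigenfunctions.

For the second hypothesis, Lyapunov--Schmidt reduction places all nearby equilibria on one curve tangent to $q$. The rotations of the expander form a curve of equilibria with the same tangent. So the two curves coincide near $0$.

The rescaled flow therefore converges exponentially in $\mathcal X_*$ to a rotation of the expander. Parabolic regularity bounds all derivatives of $u$ uniformly for $\tau\ge1$. Interpolation then gives exponential convergence in every $C^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The space of functions on $\R/2\pi n\Z$ is the direct sum of the spaces $\mathcal H_\zeta$ with $\zeta^{2n}=1$, and each summand is invariant under $\LL$. Apply Theorem~\ref{thm:spec} and Proposition~\ref{prop:nonlin}.
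\end{proof}

\subsection{Twisting the lemniscate}

\begin{proof}[Proof of Theorem~\ref{thm:rosette}]
\textbf{Step 1: twisted expanders.}
Let $\mathsf R_\vartheta$ be rotation by $\vartheta$ about the origin, and let $\mathsf S$ be reflection in the $y$-axis. For small $\varepsilon$, the curve $\eta(s)=\mathsf R_{\varepsilon s}\gamma(s)$ is immersed and satisfies
\begin{equation}\label{eq:twist}
\eta(-s)=\mathsf S\eta(s),\qquad\eta(s+2\pi)=\mathsf R_{2\pi\varepsilon}\eta(s).
\end{equation}
The same holds for the normal graph over $\eta$ of any small, even, $2\pi$-periodic function $u$. For such a graph, $\E+\sigma h$ is again even and $2\pi$-periodic.

At $(\varepsilon,u)=(0,0)$, the derivative of $\E+\sigma h$ with respect to $u$ is $\LL$, acting on even $2\pi$-periodic functions. By Theorem~\ref{thm:spec}, the kernel of $\LL$ on $2\pi$-periodic functions is spanned by the odd function $q$. So this derivative is invertible. The implicit function theorem gives a smooth family of expanders $\gamma_\varepsilon:\R\to\R^2$ satisfying \eqref{eq:twist}, with $\gamma_0=\gamma$.

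By continuity, the tangent angle of $\gamma_\varepsilon$ increases by $2\pi\varepsilon$ over each period. Its curvature has exactly two zeros per period, both simple.

\smallskip\noindent\textbf{Step 2: their spectrum.}
The linearised operator $\LL_\varepsilon$ of $\gamma_\varepsilon$ has real $2\pi$-periodic coefficients and commutes with $s\mapsto-s$. For $|\xi|\le\frac12$, consider $e^{-i\xi s}\LL_\varepsilon e^{i\xi s}$ on $2\pi$-periodic functions. These operators depend smoothly on $(\varepsilon,\xi)$. They are uniformly elliptic, so their eigenvalues with $\Re\mu\ge-1$ lie in a fixed compact set. When $\varepsilon=0$, the spectrum is the union of the spectra in Theorem~\ref{thm:spec} for $\zeta=\pm e^{i\pi\xi}$.

Fix a small $\xi_0>0$, and then take $|\varepsilon|$ small. By perturbation theory \cite{K76} and compactness, all eigenvalues have negative real part, except possibly one. The exception is a simple eigenvalue $\mu(\varepsilon,\xi)$ near $0$, defined and smooth for $|\xi|\le\xi_0$.

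Reflection and complex conjugation show that $\mu(\varepsilon,\xi)$ is real and even in $\xi$. Rotation invariance gives $\mu(\varepsilon,0)=0$. By Theorem~\ref{thm:spec}, $\partial_\xi^2\mu(0,0)\le-2$. If $\xi_0$ and $\varepsilon_0$ are small enough, it follows that
\[
\mu(\varepsilon,\xi)\le-\tfrac12\xi^2\qquad\text{for }|\xi|\le\xi_0,\ |\varepsilon|<\varepsilon_0 .
\]

\smallskip\noindent\textbf{Step 3: closing.}
Take $\varepsilon=\omega/n$. By \eqref{eq:twist}, $\gamma_\varepsilon$ closes after $n$ periods. The closed curve has turning number $\omega$ and $2n$ inflection points. Its spectrum is the union of the spectra in Step 2 over $\xi\in\frac1n\Z/\Z$. So it is dynamically stable by Proposition~\ref{prop:nonlin}.

Suppose this curve is a $j$-fold cover. Then $j$ divides the turning number $\omega$ and also the number $n$ of arcs of positive curvature. Thus $j=1$ when $\omega$ and $n$ are coprime. Different values of $n$ give non-similar curves, since the numbers of inflection points differ.
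\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
A rosette has inflection points and nonzero turning number. It is therefore neither a multiply-covered circle nor a multiply-covered lemniscate. It is dynamically stable, so it attracts an open set of initial curves. This disproves both conjectures. Along any flow attracted to a closed expander, $(1+6\sigma t)^{-1/6}L$ converges to the length of that expander. Theorems~\ref{thm:stable} and~\ref{thm:rosette} provide stable expanders of every turning number.
\end{proof}

\appendix
\section{Expanders of positive curvature}\label{app}

The expanders above are all far from circles. The following observation shows that this is forced.

\begin{proposition}
A closed expander with $k>0$ satisfies $\max k\ge\frac53\min k$.
\end{proposition}

\begin{proof}
Integrating \eqref{eq:exp} and the first identity in \eqref{eq:frame}, and using $(F\cdot\gamma)'=a+\sigma h^2$, we get
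\[
\sigma\int h\,ds=\frac52\int kk'^2\,ds,\qquad\int kh\,ds=L,\qquad\sigma\int h^2\,ds=\frac32\int k'^2\,ds .
\]
Let $\rho^2=L^{-1}\int h^2\,ds$. The first and third identities give $\frac53\rho^2\min k\le L^{-1}\int h\,ds\le\rho$. The second gives $1\le\rho\max k$.
\end{proof}

The epicyclic expanders of \cite[Theorem 1.3]{AW26} are described there as arising from small perturbations of a semicircle. We have not reconciled that description with this inequality. None of our results depends on the point.

\begin{thebibliography}{EGMWW15}

\bibitem[AMWW20]{AMWW20} B.~Andrews, J.~McCoy, G.~Wheeler, and V.-M.~Wheeler. Closed ideal planar curves. \emph{Geom. Topol.}, 24(2):1019--1049, 2020.

\bibitem[AW25]{AW25} B.~Andrews and G.~Wheeler. On the planar free elastic flow with small oscillation of curvature. arXiv:2509.11129, 2025.

\bibitem[AW26]{AW26} B.~Andrews and G.~Wheeler. Jellyfish exist. arXiv:2601.21227, 2026.

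\bibitem[BL15]{BL15} J.~B. van den Berg and J.-P.~Lessard. Rigorous numerics in dynamics. \emph{Notices Amer. Math. Soc.}, 62(9):1057--1061, 2015.

\bibitem[EGMWW15]{EGMWW15} M.~Edwards, A.~Gerhardt-Bourke, J.~McCoy, G.~Wheeler, and V.-M.~Wheeler. The shrinking figure eight and other solitons for the curve diffusion flow. \emph{J. Elasticity}, 119:191--211, 2015.

\bibitem[Fan50]{F50} K.~Fan. On a theorem of Weyl concerning eigenvalues of linear transformations II. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 36:31--35, 1950.

\bibitem[Kat76]{K76} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem[McW26]{McW26} J.~McCoy and G.~Wheeler. On the generalised ideal flow of closed planar curves. arXiv:2605.09379, 2026.

\bibitem[MS92]{MS92} H.~P. Moreton and C.~H. S\'equin. Functional optimization for fair surface design. In \emph{Proceedings of SIGGRAPH '92}, pages 167--176, 1992.

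\bibitem[MW24]{MW24} T.~Miura and G.~Wheeler. The free elastic flow for closed planar curves. arXiv:2404.12619, 2024.

\bibitem[OW26]{OW26} S.~Okabe and G.~Wheeler. On ideal lemniscates, butterflies, and circular waves. arXiv:2608.22396, 2026.

\bibitem[OY26]{OY26} S.~Okabe and H.~Yamaguchi. The ideal flow for planar closed curves with local length constraint. \emph{Adv. Nonlinear Anal.}, 15(1):20250156, 2026.

\bibitem[PSZ09]{PSZ09} J.~Pr\"uss, G.~Simonett, and R.~Zacher. On convergence of solutions to equilibria for quasilinear parabolic problems. \emph{J. Differential Equations}, 246(10):3902--3931, 2009.

\bibitem[RS78]{RS78} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\end{thebibliography}
\end{document}
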